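# Dynamic (1+ε)Δ-edge coloring in constant time by recoloring one star

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattacharya, Costa, Panski and Solomon showed how to maintain a $(1+\varepsilon)\Delta$-edge coloring of a fully dynamic graph in $O(\varepsilon^{-9}\log^4(1/\varepsilon))$ expected time per update, provided $\Delta\ge(\log n/\varepsilon^4)^{\Theta(\varepsilon^{-1}\log(1/\varepsilon))}$. We give a short, elementary proof of this theorem. Our update time is $O(\varepsilon^{-5}\log^2(1/\varepsilon))$, and we need only $\Delta=\Omega(\varepsilon^{-5}\log(1/\varepsilon)\log n)$. Outside a rare fallback, an insertion recolors one small star and a deletion recolors nothing. The analysis rests on one invariant, proved with the Cauchy–Schwarz inequality. The same argument proves their static linear-time theorem.

## 1. Introduction

A simple graph $G$ on $n$ vertices starts empty and undergoes edge insertions and deletions. Its maximum degree never exceeds a known bound $\Delta$. The adversary is oblivious: the update sequence, which may have any length, is fixed in advance. We want to maintain an explicit proper edge coloring with at most $(1+\varepsilon)\Delta$ colors.

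### Previous results

Duan, He and Zhang [3] (for large $\Delta$) and Christiansen [4] achieved update time $\mathrm{poly}(\log n,1/\varepsilon)$. For large $\Delta$, Bhattacharya, Grandoni and Wajc [5] achieved $\mathrm{poly}(1/\varepsilon)$ expected recolorings per update, without a matching time bound. We know of two proofs that constant update time is possible.

* **Bhattacharya, Costa, Panski and Solomon** [1, Theorems 1.1 and 1.2] obtain expected time $O(\varepsilon^{-9}\log^4(1/\varepsilon))$ for each update. They also give a static algorithm that runs in $O(m\varepsilon^{-2}\log(1/\varepsilon))$ time with high probability on $m$-edge graphs. Both results assume $\Delta\ge(\log n/\varepsilon^4)^{\Theta(\varepsilon^{-1}\log(1/\varepsilon))}$. The proof analyzes a multi-round nibble on locally tree-like subgraphs, bounds the cascade of recolorings through the rounds, and builds data structures that follow this cascade.
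* **Ghaffari and Peng** [2] obtain expected time $\mathrm{poly}(1/\varepsilon)$ for each update, assuming only $\Delta\ge\Delta_\varepsilon=\widetilde O(\varepsilon^{-2})$. They combine the nibble with a dynamic Lovász Local Lemma solver and a hierarchy of degree splittings.

In the static setting, Assadi [6] obtains expected time $O(m\log(1/\varepsilon))$ for $\varepsilon=\omega(\log n/\Delta)$. Bernshteyn and Dhawan [7] obtain linear time with high probability for fixed $\varepsilon$ and all $\Delta\ge1/\varepsilon$.

### Our result

**Theorem.** *There is an absolute constant $C$ such that the following hold whenever $0<\varepsilon\le1/2$ and $\Delta\ge C\varepsilon^{-5}\log(1/\varepsilon)\log n$.*

**(a) Static.** *A proper $(1+\varepsilon)\Delta$-edge coloring of an $m$-edge graph can be computed in time $O(m\varepsilon^{-2}\log(1/\varepsilon))$, both in expectation and with probability at least $1-2n^{-7}$.*

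**(b) Dynamic.** *A proper $(1+\varepsilon)\Delta$-edge coloring can be maintained at all times so that each individual update takes expected time $O(\varepsilon^{-5}\log^2(1/\varepsilon))$.*

This implies both theorems of [1], with a weaker degree assumption and, in (b), a better update time. It does not reach the $n$-independent degree threshold of [2].

### What is new

The main contribution is the proof of (b). Both [1] and [2] maintain the execution of a multi-round static algorithm, so they must control how an update propagates through it. Our algorithm has no such propagation. It needs no nibble, no control of short cycles and no local lemma. The only concentration result we quote is the Chernoff bound.

We start from the online algorithm of Blikstad, Svensson, Vintan and Wajc [8] for bipartite graphs under one-sided vertex arrivals. There, each edge of an arriving vertex receives a uniformly random color that is free at its other endpoint. These choices are coupled to be distinct when possible, and a failure mode keeps them uniform otherwise. In that setting a used color never becomes free again.

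We show that a version of this rule can be applied to the same vertices again and again, under arbitrary insertions and deletions, with a bound on its failure probability that never deteriorates. This follows from Lemma 3, the new ingredient. On graphs of constant degree we can therefore simply recolor a star after every insertion.

The other ingredients are standard, and we prove them in the form needed. They are Euler halving (Gabow [9]), random splitting into bipartite or low-degree subgraphs with separate palettes (as in [10, 11, 1]), and folklore greedy coloring by random trials.

## 2. Conventions

We assume $\Delta\le n$; otherwise, number the vertices and give $uv$ the color $u+v \bmod n$.

**Parameters.** Let $k=\lceil40/\varepsilon\rceil\ge80$, and let $K$ be the power of two with $32k^2\ln k\le K<64k^2\ln k$. Put
$$D=(k-1)(K-1),\qquad q=k(K-1)=D+K-1 .$$
The degree assumption we use is
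$$\Delta\ge k^2q\ln n. \tag{1}$$
The right side is $O(\varepsilon^{-5}\log(1/\varepsilon)\log n)$. It is also at most $10^{12}\varepsilon^{-6}\ln n$, which is below the explicit threshold in [1].

**Model.** We use a word RAM that draws a uniform integer from a given range in $O(1)$ time. All data are kept in tables with $O(\log n)$-bit keys. Direct addressing with lazy initialization [12, Exercise 2.12] gives $O(1)$ time per access and needs no preprocessing. Hash tables, as in [1], may be substituted to save space; they preserve all expected time bounds.

**Chernoff bound.** Let $Z_1,Z_2,\dots,Z_N\in[0,1]$ satisfy $\mathbb E[Z_i\mid Z_1,\dots,Z_{i-1}]\le p_i$, for constants $p_i$ with $\sum_i p_i\le M$. Then for $0<\eta\le1$,
$$\Pr\Big[\sum_iZ_i\ge(1+\eta)M\Big]\le\exp(-\eta^2M/3). \tag{2}$$
As in the independent case, this follows from $\mathbb E\,(1+\eta)^{\sum_i Z_i}\le \exp(\eta M)$ and Markov's inequality.

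## 3. Bipartite graphs of degree at most D

In this section the graph is simple and bipartite, with fixed left and right sides, and its maximum degree is always at most $D$. We color it with $q$ colors, allowing each edge to fail with probability $1/k$.

### 3.1 Choosing distinct uniform colors

**Lemma 1.** *Suppose we are given $d$ sets $L_u$ of $K$ colors each, and no color lies in more than $K$ of them. In $O(dK)$ time we can choose pairwise distinct random colors $c_u\in L_u$ such that each $c_u$ is uniform on $L_u$.*

*Proof.* Call $(u,c)$ a *ticket* if $c\in L_u$. For each $u$, pair up the tickets of $u$. Separately, for each color $c$, pair up the tickets of $c$, leaving at most one unpaired.

These two matchings on the tickets form disjoint paths and even cycles. So in linear time we can split the tickets into two classes such that paired tickets lie in different classes. Keep one class, chosen by a fair coin.

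Each ticket survives with probability $1/2$. Every set now has exactly $K/2$ colors, and every color lies in at most $K/2$ sets. Repeat this for $\log_2K$ rounds in all. At the end each set has one color, these colors are distinct, and each ticket has survived with probability $1/K$. The total time is $O(dK+dK/2+\cdots)=O(dK)$. ∎

### 3.2 The structure

Every right vertex $u$ has $D$ *ports*, numbered $1,\dots,D$, and a *pool*. Each port holds one of the $q$ colors, and the pool holds the remaining $K-1$. The initial arrangement is uniformly random, independently for each $u$. Every edge at $u$ occupies its own port and has the color held in that port.

There are three operations.

* **Attach** an edge: give it a vacant port at its right endpoint, by a deterministic rule that ignores colors.
* **Detach** an edge: vacate its port. The color stays in the port.
* **Refresh** a left vertex $v$:
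  1. For each neighbor $u$, let $i_u$ be the port of $vu$. Let $L_u$ consist of the color in port $i_u$ and the $K-1$ colors in the pool of $u$.
  2. If no color lies in more than $K$ of the sets $L_u$, choose colors $c_u\in L_u$ by Lemma 1. Otherwise the refresh *fails*, and we choose the $c_u\in L_u$ uniformly and independently.
  3. In either case, put $c_u$ in port $i_u$ and the rest of $L_u$ in the pool of $u$.

Call an edge *failed* if the latest refresh of its left endpoint failed. We will only use the coloring when every edge has taken part in a refresh since it was attached.

At such times, **the edges that are not failed are properly colored**. At a right vertex, different ports always hold different colors. At a left vertex $v$, a successful refresh makes the colors distinct, and they do not change until $v$ is refreshed again.

**Cost.** We reveal each initial arrangement lazily by a Fisher–Yates shuffle, in $O(1)$ time per color. The pool is drawn when the vertex gets its first edge, and a port's color is drawn when the port is first used. Vacant ports are tracked by a stack and a counter. Thus attaching takes $O(K)$ time, detaching takes $O(1)$ time, and refreshing $v$ takes $O(K\deg v)$ time.

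### 3.3 Refreshes rarely fail

**Lemma 2.** *Let $A_1,\dots,A_d$ be events that are either pairwise disjoint or mutually independent. Let $W_u$ be a positive random variable that is constant on $A_u$ and constant on its complement. Then*
$$\mathbb E\prod_u\sqrt{W_u}\le\prod_u\sqrt{\mathbb EW_u}.$$

*Proof.* By scaling, assume $W_u=1+\alpha_u\mathbf 1_{A_u}$ with $\alpha_u>-1$. Let $P=\{u:\alpha_u\ge0\}$ and $Q=\{u:\alpha_u<0\}$.

We claim that $\mathbb E\prod_{u\in I}W_u\le\prod_{u\in I}\mathbb EW_u$ for $I=P$ and for $I=Q$. For independent events this is an equality. For disjoint events it reads
$$1+\sum_{u\in I}\alpha_u\Pr[A_u]\le\prod_{u\in I}\big(1+\alpha_u\Pr[A_u]\big).$$
This follows by induction from $(1+x)(1+y)\ge1+x+y$ for $xy\ge0$. Now Cauchy–Schwarz gives
$$\Big(\mathbb E\prod_u\sqrt{W_u}\Big)^2\le\Big(\mathbb E\prod_{u\in P}W_u\Big)\Big(\mathbb E\prod_{u\in Q}W_u\Big)\le\prod_u\mathbb EW_u.\qquad∎$$

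Fix a sequence of operations. The port of every edge is then deterministic. Fix also a color $c$, and let $X_u\in\{0,1,\dots,D\}$ be its position at the right vertex $u$, where $0$ denotes the pool. For a function $f$ on positions, write
$$\mu(f)=\frac{(K-1)f(0)+f(1)+\dots+f(D)}{q}.$$
This is the mean of $f(X_u)$ in the initial arrangement.

**Lemma 3 (the invariant).** *After any number of operations, for all functions $f_u:\{0,\dots,D\}\to(0,\infty)$, one for each right vertex,*
$$\mathbb E\prod_u\sqrt{f_u(X_u)}\le\prod_u\sqrt{\mu(f_u)}.$$

*Proof.* Initially the $X_u$ are independent, and the claim follows from $\mathbb E\sqrt W\le\sqrt{\mathbb EW}$. Attaching and detaching move no colors.

Consider a refresh of $v$, with positions $X_u$ before it and $X_u'$ after it. Given the functions $f_u$, define $g_u=f_u$, except that for each neighbor $u$ of $v$ we set
$$g_u(0)=g_u(i_u)=\frac{(K-1)f_u(0)+f_u(i_u)}{K}.$$
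These functions are deterministic, and $\mu(g_u)=\mu(f_u)$.

Condition on the history $\mathcal H$ before the refresh. It determines whether the refresh fails, and it determines the set $U$ of neighbors $u$ with $X_u\in\{0,i_u\}$.

* If $u\notin U$, then $X_u'=X_u$ and $f_u(X_u')=g_u(X_u)$.
* If $u\in U$, then $X'_u=i_u$ on the event $A_u=\{c_u=c\}$, and $X'_u=0$ otherwise. This event has probability $1/K$ whether or not the refresh fails. So $\mathbb E[f_u(X_u')\mid\mathcal H]=g_u(X_u)$.

The events $A_u$ are disjoint if the refresh succeeds and independent if it fails. Lemma 2 therefore gives
$$\mathbb E\Big[\prod_u\sqrt{f_u(X_u')}\;\Big|\;\mathcal H\Big]\le\prod_u\sqrt{g_u(X_u)}.$$
Take expectations and apply the induction hypothesis to the functions $g_u$. ∎

**Lemma 4.** *In any fixed sequence of operations, each refresh fails with probability at most $1/k$.*

*Proof.* Consider the moment just before a refresh of $v$. Fix a color $c$, and let $N$ be the number of sets $L_u$ containing it. Thus $N$ counts the neighbors $u$ with $X_u\in\{0,i_u\}$.

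Put $z=k/(k-1)$. For each neighbor $u$, let $f_u$ equal $z$ on $\{0,i_u\}$ and $1$ elsewhere. For other right vertices let $f_u\equiv1$. Since $(z-1)D/q=1/k$, Lemma 3 gives
$$\mathbb E\,z^{N/2}\le\Big(1+\frac{(z-1)K}{q}\Big)^{D/2}\le\exp\Big(\frac{K}{2k}\Big).$$
By Markov's inequality and $\ln(1-x)\le-x-x^2/2$,
$$\Pr[N>K]\le\exp\Big(\frac K2\Big(\frac1k+\ln\Big(1-\frac1k\Big)\Big)\Big)\le\exp\Big(-\frac{K}{4k^2}\Big)\le k^{-8}.$$
A union bound over the $q\le k^5$ colors finishes the proof. ∎

## 4. General graphs

### 4.1 Splitting into blocks

Let
$$b=\Big\lceil\frac{(1+1/k)\Delta}{kD}\Big\rceil .$$
We keep $kb$ independent copies of the structure of Section 3, called *blocks*. They are indexed by $\{0,\dots,k-1\}\times\{1,\dots,b\}$, and each has its own palette of $q$ colors.

Every vertex $v$ gets an independent uniform label $h(v)\in\{0,\dots,k-1\}$, drawn when first needed. Whenever an edge $uv$ is inserted, we draw a fresh uniform *index* $r\in\{1,\dots,b\}$ and *assign* the edge to the block
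$$\big((h(u)+h(v))\bmod k,\ r\big).$$
A block is *full at* a vertex if at least $D$ current edges at that vertex are assigned to it. The new edge $uv$ is

* *tied* if $h(u)=h(v)$;
* otherwise *rejected* if its block was already full at $u$ or at $v$;
* otherwise *admitted*.

It keeps this status until it is deleted. Admitted edges are attached in their blocks, and are detached when deleted.

The admitted edges of a block $(a,r)$ form a graph of maximum degree at most $D$. This graph is bipartite with fixed sides: put $v$ on the left if $h(v)<(a-h(v))\bmod k$, and on the right otherwise. The left endpoint of an admitted edge is then the one with the smaller label.

We use one of two refresh schedules.

* **Dynamic schedule.** After attaching an edge, refresh its left endpoint in its block.
* **Static schedule.** Insert all edges in a fixed order. Then, in each block, refresh each non-isolated left vertex once.

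Call an edge *leftover* if it is tied, rejected or failed. The blocks properly color all other edges. Call the state *good* if every vertex has at most $8\Delta/k$ leftover edges, and *bad* otherwise.

**Lemma 5.** *After any fixed update of the dynamic schedule, and at the end of the static schedule, the state is bad with probability at most $n^{-7}$.*

*Proof.* Fix a vertex $v$. We count its three kinds of leftover edges. Each count uses (2) with $\eta=1$ and some $M\ge\Delta/(kD)$. By (1) such an $M$ is at least $k\ln n$, so each of these three applications has error probability at most $n^{-10}$.

*Tied edges.* Given $h(v)$, the edges at $v$ are tied independently, each with probability $1/k$. By (2) with $M=\Delta/k$, at most $2\Delta/k$ are tied.

*Failed edges.* Condition on all labels and indices. Admission does not depend on colors, so every block now undergoes a fixed sequence of operations, using its own independent randomness. By Lemma 4, each admitted edge is failed with probability at most $1/k$.

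Let $Z_j\in[0,1]$ be the number of failed edges at $v$ in block $j$, divided by $D$. The $Z_j$ are independent, and their means sum to at most $M=\Delta/(kD)$. By (2), at most $2\Delta/k$ edges at $v$ are failed.

*Rejected edges.* Let $s=\lceil b/k\rceil$, so $s\ge\ln n$ by (1). Call a vertex *crowded* if at least $s$ blocks are full at it. We first show that a fixed vertex $w$ is unlikely to be crowded at a fixed time.

Given $h(w)$, the edges at $w$ are assigned to independent uniform blocks, because their other endpoints are distinct. A fixed set of $s$ blocks receives, in expectation, at most $s\Delta/(kb)\le sD/(1+1/k)$ of these edges. By (2) with $\eta=1/k$, all $s$ blocks are full at $w$ with probability at most
$$\exp\Big(-\frac{sD}{3k(k+1)}\Big)\le\exp(-2ks),$$
where we used $D\ge kK/2\ge16k^3$. There are $\binom{kb}{s}\le(\mathrm ek^2)^s\le\exp(ks)$ such sets. Hence $w$ is crowded with probability at most $\exp(-ks)\le n^{-10}$.

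Now list the current edges at $v$ as $e_1,\dots,e_d$, in the order of their latest insertion. Except with probability $2n\cdot n^{-10}$, none of them had a crowded endpoint just before that insertion. Let $Z_i$ indicate that $e_i$ was rejected although neither endpoint was crowded.

Condition on the labels and on all indices drawn before that of $e_i$. These determine $Z_1,\dots,Z_{i-1}$ and which blocks are full. The block of $e_i$ is still uniform among $b$ blocks. If neither endpoint is crowded, at most $2(s-1)<2b/k$ of these blocks are full at an endpoint. So $Z_i$ has conditional mean at most $2/k$. By (2) with $M=2\Delta/k$, we get $\sum_iZ_i\le4\Delta/k$.

Altogether, $v$ has at most $8\Delta/k$ leftover edges except with probability $(2n+3)n^{-10}$. A union bound over $v$ proves the lemma. ∎

### 4.2 Coloring the leftover edges

Set aside $\lceil32\Delta/k\rceil$ *reserve* colors. To color a leftover edge in a good state, try uniformly random reserve colors until one is unused at both endpoints. A trial takes $O(1)$ time, using a table of the reserve colors at each vertex. At most $16\Delta/k$ colors are blocked, so each trial succeeds with probability at least $1/2$, regardless of the past.

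By (1) and $q/D=k/(k-1)$, the total number of colors is
$$kbq+\Big\lceil\frac{32\Delta}k\Big\rceil\le\frac{k+1}{k-1}\,\Delta+kq+\frac{33\Delta}{k}\le\Big(1+\frac{37}k\Big)\Delta\le(1+\varepsilon)\Delta .$$

## 5. Proof of the theorem

**(a)** If $m\le\Delta$, give every edge its own color. Otherwise run the static schedule. This takes $O(mK)$ time, since each admitted edge is attached once and takes part in one refresh. If the resulting state is bad, start again with fresh randomness. If it is good, color the leftover edges as in Section 4.2.

The output is always proper. By Lemma 5, the expected time is $O(mK)=O(m\varepsilon^{-2}\log(1/\varepsilon))$.

The first attempt is good with probability at least $1-n^{-7}$. If the leftover edges then need more than $4m$ trials, at least $3m$ of the first $4m$ trials were unsuccessful. By (2) with $M=2m$ and $\eta=1/2$, this has probability at most $\exp(-m/6)\le n^{-7}$, since $m>\Delta$. This proves the high-probability bound.

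**(b)** Run the dynamic schedule. An update performs at most one attach or detach and at most one refresh, which takes $O(DK)$ time. At most $D$ edges change their block color or enter or leave the leftover set. We count the leftover edges at each vertex, and also the vertices whose count exceeds $8\Delta/k$. So we always know whether the state is good.

The output coloring is updated in one of three ways.

1. *The states before and after the update are both good.* Release the reserve colors of edges that left the leftover set. If there was a successful refresh, give its edges their new block colors. Color the new leftover edges as in Section 4.2. This takes $O(D)$ expected time.
2. *The new state is bad.* Output a coloring of the whole current graph, computed by a separate, independent run of (a). This takes $O(n^2K)$ expected time.
3. *The new state is good and the previous state was bad.* Rewrite the entire output from the blocks, and color all leftover edges afresh. This takes $O(n^2)$ expected time.

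In every case the output is a proper coloring with at most $(1+\varepsilon)\Delta$ colors.

None of these steps alters the labels, indices or blocks, so Lemma 5 applies at every update. Cases 2 and 3 therefore have total probability at most $2n^{-7}$. The expected time of any given update is
$$O(DK)+2n^{-7}\cdot O(n^2K)=O(k^5\log^2k)=O\big(\varepsilon^{-5}\log^2(1/\varepsilon)\big).\qquad∎$$
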